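\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RI}{\mathrm{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of the $n\times1$ converse theorem]{A Short Proof of the $n\times 1$ Converse Theorem for $\GL_n(\BF_p)$, $n\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gamma factors, Gauss sums, $p$-adic Gamma function, converse theorem}

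\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Nien and Zhang that an irreducible cuspidal representation of $\GL_n(\BF_p)$, for $p$ prime and $n\le5$, is determined by its gamma factors twisted by the characters of $\BF_p^\times$. A single induction on the $p$-adic precision, the same for all $n$ and $p$, replaces their enumeration of digit patterns. It applies in any rank to the characters of $\BF_{p^n}^\times$ whose Frobenius orbit winds at most twice around the circle. For $n\le5$, every character or its inverse has this property.
\end{abstract}

\maketitle

\section{Motivation}

Let $F$ be a finite field or a $p$-adic field. A local converse theorem recovers a generic representation of $\GL_n(F)$ from its gamma factors against representations of smaller general linear groups. Jacquet conjectured that the groups $\GL_m(F)$ with $m\le[\frac n2]$ suffice. Nien (\cite{Ni14}) proved this over finite fields for cuspidal representations with a given central character. The $p$-adic case is due to Chai (\cite{Cha19}) and to Jacquet and Liu (\cite{JL18}). Over a finite field one can hope to use far fewer twists.

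\begin{ques}[$n\times1$ Local Converse Problem]\label{que}
For which $n$ and $q$ do the twists by characters of $\BF_q^\times$ suffice to separate the irreducible cuspidal representations of $\GL_n(\BF_q)$?
\end{ques}

In 2018, Nien and Zhang (\cite{NZ18}) gave a positive answer for $q$ prime and $n\le5$, and a negative one for $\GL_6(\BF_3)$. In an appendix to their paper, Yun obtained a positive answer for $n<\frac{q-1}{2\sqrt q}+1$ by means of Kloosterman sheaves. Recently Adrian, Diamond, Kramer and Tam (\cite{ADKT26}) gave a criterion for the equality of two Gauss sums, and used it to answer Question \ref{que} positively when $q$ and $\frac{q^n-1}{q-1}$ are both prime.

Neither of the last two results covers all primes for $n=4$ or $n=5$. The only argument we know that treats all primes is the original one in \cite{NZ18}. It attaches directed graphs to base $p$ expansions and then goes through the possible arrangements of four and of five digits. The aim of this paper is a proof with no such enumeration, in which the reason for the bound $5$ is visible.

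\section{Introduction}

Fix a prime $p$, possibly $2$, and a nontrivial additive character $\psi$ of $\BF_p$. Write $\Tr$ and $\Nr$ for the trace and norm from $\BF_{p^n}$ to $\BF_p$. Two characters $\chi,\chi'$ of $\BF_{p^n}^\times$ are {\bf equivalent} if $\chi'=\chi^{p^i}$ for some $i$, and $\chi$ is {\bf regular} if its equivalence class has $n$ elements. By Green's work \cite{Gre55}, the classes of regular characters parametrize the irreducible cuspidal representations of $\GL_n(\BF_p)$. We shall prove the main theorem of \cite{NZ18}.

\begin{thm}[{Nien--Zhang, \cite[Theorem 2.3]{NZ18}}]\label{thm:main}
Let $n\le5$, and let $\pi$ and $\pi'$ be irreducible cuspidal representations of $\GL_n(\BF_p)$ such that $\gamma(\pi\times\eta,\psi)=\gamma(\pi'\times\eta,\psi)$ for every character $\eta$ of $\BF_p^\times$. Then $\pi\cong\pi'$.
\end{thm}

As in \cite{NZ18}, we deduce it from a statement on the Gauss sums
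\[
S(\chi)=\sum_{a\in\BF_{p^n}^\times}\chi(a)\psi(\Tr a).
\]
We abbreviate the twist $\chi\cdot(\eta\circ\Nr)$ to $\chi\eta$. Fix an embedding of $\overline\BQ\subset\BC$ in $\overline\BQ_p$, identify $\BF_{p^n}$ with the residue field of $\BQ_p(\mu_{p^n-1})$, and let $\omega$ be the Teichm\"uller character of $\BF_{p^n}^\times$. Each character of $\BF_{p^n}^\times$ has the form
\[
\chi_x=\omega^{-(p^n-1)x},\qquad x\in\tfrac1{p^n-1}\BZ,
\]
with $x$ unique modulo $\BZ$. Let $\fr{z}\in[0,1)$ denote the fractional part of $z$.

\begin{defn}
The {\bf winding number} of $\chi=\chi_x$ is
\[
d(\chi)=\sum_{i=0}^{n-1}\fr{p^{i+1}x-p^ix}.
\]
\end{defn}

It is an integer, because $p^nx-x\in\BZ$. It counts the turns made in visiting $x,px,\dots,p^nx$ in order while moving forward on the circle $\BR/\BZ$.

\begin{thm}\label{thm:gauss}
Let $n\ge1$ be arbitrary, and let $\chi,\chi'$ be characters of $\BF_{p^n}^\times$ with
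\begin{equation}\label{eq:hyp}
S(\chi\eta)=S(\chi'\eta)\quad\text{for every character $\eta$ of $\BF_p^\times$.}
\end{equation}
If $d(\chi)\le2$ or $d(\chi^{-1})\le2$, then $\chi$ and $\chi'$ are equivalent.
\end{thm}

Since $d(\chi)+d(\chi^{-1})\le n$, the condition on the winding number is automatic for $n\le5$. The characters need not be regular. The bound $2$ cannot be raised, by Example \ref{ex:six}.

The idea of the proof is as follows. A twist amounts to cutting the circle at a multiple of $\frac1{p-1}$. The orbit of $x$ jumps over each cut $d(\chi)$ times, and we record the rational numbers at which it lands. If the orbit is known modulo $p^k$, the twisted Gauss sum gives the product of these numbers modulo $p^{k+1}$. When there are two of them, the products at neighbouring cuts also give their sum. From sum and product we recover the orbit modulo $p^{k+1}$.

Two ideas are taken from \cite{NZ18}, besides the passage to Gauss sums. One is to compare the valuations of all the twists (\cite[Lemma 4.10]{NZ18}). The other is to read the Gross--Koblitz formula modulo powers of $p$ (\cite[Lemma 4.14]{NZ18}). What we add is the use of the winding number, the recursion \eqref{eq:rec} for the landing points, and the induction on $k$. The proof quotes no result of \cite{NZ18}. Apart from Green's parametrization and textbook facts, it rests on Theorems \ref{thm:nien} and \ref{thm:GK} below, both of which the original argument also uses. We do not treat non-prime base fields or reprove Yun's theorem.

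\section{Local gamma factors and Gauss sums}

Let $\pi$ be an irreducible cuspidal representation of $\GL_n(\BF_p)$ with $n\ge2$, and let $\eta$ be a character of $\BF_p^\times$. Following Roditty (\cite{Ro10}; see also \cite[Theorem 2.10]{Ni14}), $\gamma(\pi\times\eta,\psi)$ is the scalar such that
\begin{multline*}
\sum_{a\in\BF_p^\times}W\begin{pmatrix}0&\RI_{n-1}\\ a&0\end{pmatrix}\eta(a)\\
=\gamma(\pi\times\eta,\psi)\sum_{a\in\BF_p^\times}\ \sum_{v\in\BF_p^{n-2}}
W\begin{pmatrix}a&0&0\\ v&\RI_{n-2}&0\\0&0&1\end{pmatrix}\eta(a)
\end{multline*}
for all $W$ in the $\psi$-Whittaker model of $\pi$. We need only its value.

\begin{thm}[Nien, \cite{Ni17}]\label{thm:nien}
If $\pi$ corresponds to the regular character $\chi$ in Green's parametrization, then
\begin{equation}\label{eq:nien}
\gamma(\pi\times\eta,\psi)=\bigl(-p^{-1}\eta(-1)\bigr)^{n-1}S(\chi^{-1}\eta^{-1}).
\end{equation}
\end{thm}

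For $n=1$, where $\pi=\chi$, we read \eqref{eq:nien} as the definition.

\section{Main results}

We use the following notation for a finite multiset $M$ in $\BZ_p$. Its size, sum and product are $|M|$, $\Sigma M$ and $\Pi M$. The multisets $c+M$ and $pM$ are formed elementwise, and $\sqcup$ is the union with multiplicities added. We write $M\equiv M'\bmod p^k$ if $M$ and $M'$ reduce to the same multiset in $\BZ_p/p^k\BZ_p$. For $k=0$ this means $|M|=|M'|$.

\subsection{Gross--Koblitz formula}

The $p$-adic Gamma function is the continuous function $\Gamma_p\colon\BZ_p\to\BZ_p^\times$ with $\Gamma_p(0)=1$ and
\begin{equation}\label{eq:FE}
\frac{\Gamma_p(z+1)}{\Gamma_p(z)}=
\begin{cases}-z&\text{if }z\in\BZ_p^\times,\\ -1&\text{if }z\in p\BZ_p;\end{cases}
\end{equation}
see \cite[Chapter 7]{Rob00}. Put $\Gamma_p(M)=\prod_{z\in M}\Gamma_p(z)$.

\begin{thm}[Gross--Koblitz, \cite{GrKo79}; see \cite{Rob01} for a proof including $p=2$]\label{thm:GK}
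There is $\varpi\in\overline\BQ_p$ with $\varpi^{p-1}=-p$ such that, for all $x\in\frac1{p^n-1}\BZ$,
\[
S(\chi_x)=-\varpi^{(p-1)\Sigma X}\,\Gamma_p(X),
\]
where $X$ is the multiset $\{\fr{p^ix}\mid 0\le i<n\}$.
\end{thm}

The next lemma is the usual congruence for $\Gamma_p$, in a form that also holds modulo $4$.

\begin{lem}\label{lem:cong}
Let $k\ge1$. If $M\equiv M'\bmod p^k$ and $\Sigma M=\Sigma M'$, then $\Gamma_p(M)\equiv\Gamma_p(M')\bmod p^k$.
\end{lem}

\begin{proof}
By \eqref{eq:FE}, $\Gamma_p(z+p^k)/\Gamma_p(z)$ is congruent modulo $p^k$ to $(-1)^p$ times the product of all units of $\BZ/p^k\BZ$. By Gauss's form of Wilson's theorem this is $1$, unless $p^k=4$, when it is $-1$. By continuity, $\Gamma_p(z+p^kr)\equiv\Gamma_p(z)\bmod p^k$ for all $r\in\BZ_p$, with an extra factor $(-1)^r$ if $p^k=4$. Write $M=\{z_i\}$ and $M'=\{z_i+p^kr_i\}$. Then $\sum r_i=0$, so the extra factors cancel.
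\end{proof}

\subsection{Twisted orbits}\label{sec:orbits}

Put $\delta=\frac1{p-1}$, so that $p\delta=1+\delta$ and $\delta\equiv-1\bmod p$. Let $\chi=\chi_x$ with $\chi^{p-1}\ne1$. The twists of $\chi$ are the characters $\chi_{x-j\delta}$, for $j\in\BZ$ taken modulo $p-1$. The multiset which Theorem \ref{thm:GK} attaches to $\chi_{x-j\delta}$ is
\[
X_j=\{\fr{p^ix-j\delta}\mid0\le i<n\}.
\]
It contains no multiple of $\delta$, since $\chi^{p-1}\neq1$. Let $A_j$ be the part of $X_j$ in the real interval $(0,\delta)$. Cutting $(0,1)$ at the multiples of $\delta$ gives the first formula below, and the second defines $Y_j$:
\begin{equation}\label{eq:XY}
X_j=\bigsqcup_{c=0}^{p-2}(c\delta+A_{j+c}),\qquad
Y_j=\bigsqcup_{c=0}^{p-2}(c\delta+pA_{j+c}).
\end{equation}
The landing points at the $j$-th cut form the multiset
\[
B_j=\{y-1\mid y\in Y_j,\ y>1\}.
\]
All these multisets consist of positive rational numbers lying in $\BZ_p$.

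\begin{lem}\label{lem:orbit}
For every $j$ the following hold.
\begin{enumerate}
\item $|A_j|=n\delta+\Sigma X_{j+1}-\Sigma X_j$ and $\Sigma Y_j=p\,\Sigma X_j-\sum_{c=0}^{p-2}c\,|A_{j+c}|$.
\item $|B_j|=\Sigma Y_j-\Sigma X_j=d(\chi)$.
\item $B_j$ consists of $p$-adic units, and $\Pi B_j=(-1)^{d(\chi)}\Gamma_p(Y_j)/\Gamma_p(X_j)$.
\item We have
\begin{equation}\label{eq:rec}
A_j\sqcup(\delta+B_{j+1})=pA_j\sqcup B_j.
\end{equation}
In particular, if $B_j=\{b_i\}$, then $\delta+B_{j+1}=\{p^{e_i}b_i\}$ for some integers $e_i\ge0$ with sum $|A_j|$.
\end{enumerate}
\end{lem}

\begin{proof}
Encode a multiset $M$ of rational numbers by $[M]=\sum_{z\in M}t^z$ in the group ring $\BZ[t^{\BQ}]$, which is an integral domain. Since $(p-1)\delta=1$ and $A_{j+p-1}=A_j$, Eq.~\eqref{eq:XY} gives
\begin{equation}\label{eq:shift}
t^\delta[X_{j+1}]-[X_j]=(t-1)[A_j],\qquad
t^\delta[Y_{j+1}]-[Y_j]=(t-1)[pA_j].
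\end{equation}
The first identity says that $\delta+X_{j+1}$ is $X_j$ with $|A_j|$ elements increased by $1$. This and the equation $c\delta+pa=p(c\delta+a)-c$ prove (1).

Multiplication by $p$ permutes $X_j$ modulo $\BZ$, so the same equation shows that the fractional parts of $Y_j$ form $X_j$. Moreover $Y_j$ lies in $(0,2)$, as $(p-2)\delta+p\delta=2$. Hence $Y_j$ is obtained from $X_j$ by replacing $B_j$ with $1+B_j$:
\begin{equation}\label{eq:YX}
[Y_j]-[X_j]=(t-1)[B_j].
\end{equation}
Thus $|B_j|=\Sigma Y_j-\Sigma X_j$. By \eqref{eq:XY}, each $z=c\delta+a$ in $X_j$ contributes $(p-1)a=\fr{(p-1)z}$ to this difference. These terms add up to $d(\chi)$, which proves (2).

An element of $B_j$ has the form $c\delta+pa-1\equiv-(c+1)\bmod p$ with $0\le c\le p-2$, so it is a unit. Now (3) follows from \eqref{eq:YX} and \eqref{eq:FE}.

For (4), subtract the two identities \eqref{eq:shift}, substitute \eqref{eq:YX} for $j$ and $j+1$, and cancel $t-1$. This gives $t^\delta[B_{j+1}]-[B_j]=[pA_j]-[A_j]$, which is \eqref{eq:rec}. If we replace every element of \eqref{eq:rec} by its prime-to-$p$ part, then $A_j$ and $pA_j$ cancel. So the prime-to-$p$ parts of $\delta+B_{j+1}$ form $B_j$. Comparing the valuations of the products of the two sides gives $\sum e_i=|A_j|$.
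\end{proof}

\subsection{Case $d(\chi)\le2$}

The bound on the winding number is used only through the following variant of Hensel's lemma.

\begin{lem}\label{lem:lift}
Let $k\ge0$. Let $B=\{b_i\}$ and $B'=\{b_i'\}$ each consist of $d\le2$ units of $\BZ_p$, with $B\equiv B'\bmod p^k$. Let $C=\{p^{e_i}b_i\}$ and $C'=\{p^{e_i'}b_i'\}$, where the exponents are non-negative integers and $\sum e_i=\sum e_i'=e>0$. If
\[
\Pi B\equiv\Pi B'\quad\text{and}\quad\Pi(C-\delta)\equiv\Pi(C'-\delta)\pmod{p^{k+1}},
\]
then $C\equiv C'\bmod p^{k+1}$.
\end{lem}

\begin{proof}
For $d=1$ this is the last hypothesis. For $d=2$, write $C=\{u,v\}$ and $C'=\{u',v'\}$, labelled so that $\ord_pu\le e/2\le\ord_pv'$. If both inequalities are equalities, then $C=p^{e/2}B$ and $C'=p^{e/2}B'$ with $e/2\ge1$, and we are done. So assume $\ord_pu<\ord_pv'$.

We have $uv\equiv u'v'\bmod p^{e+k+1}$. As $\delta$ is a unit, expanding the last hypothesis then gives $u+v\equiv u'+v'\bmod p^{k+1}$. Therefore
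\[
(u-u')(u-v')=u\,(u+v-u'-v')-(uv-u'v')
\]
is divisible by $p^{k+1}u$. Since $\ord_p(u-v')=\ord_pu$, we get $u\equiv u'$, and then $v\equiv v'$, modulo $p^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
A Gauss sum has absolute value $1$ if its character is trivial, and $p^{n/2}$ otherwise. So if some twist of $\chi$ or of $\chi'$ is trivial, \eqref{eq:hyp} forces $\chi=\chi'$. We may therefore assume that $\chi^{p-1}\ne1$ and $\chi'^{\,p-1}\ne1$. The automorphism of $\BQ(\mu_{p^n-1},\mu_p)$ that inverts $\mu_{p^n-1}$ and fixes $\mu_p$ carries \eqref{eq:hyp} to the same hypothesis for $\chi^{-1}$ and $\chi'^{-1}$. So we may also assume that $d(\chi)\le2$.

Write $\chi=\chi_x$ and $\chi'=\chi_{x'}$, and mark with a prime the multisets of Section \ref{sec:orbits} that belong to $\chi'$. Since $\Gamma_p$ takes unit values, \eqref{eq:hyp} and Theorem \ref{thm:GK} give, for all $j$,
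\[
\Sigma X_j=\Sigma X_j',\qquad\Gamma_p(X_j)=\Gamma_p(X_j').
\]
By Lemma \ref{lem:orbit}(1) and (2), it follows in turn that
\[
|A_j|=|A_j'|,\qquad\Sigma Y_j=\Sigma Y_j',\qquad|B_j|=|B_j'|=d(\chi)=d(\chi').
\]
We claim that for every $k\ge0$,
\begin{equation}\label{eq:claim}
A_j\equiv A_j'\quad\text{and}\quad B_j\equiv B_j'\pmod{p^k}\qquad\text{for all }j.
\end{equation}
We have just proved the case $k=0$. Assume \eqref{eq:claim} for some $k$. Then $pA_j\equiv pA_j'$, and hence $Y_j\equiv Y_j'$, modulo $p^{k+1}$. Lemmas \ref{lem:cong} and \ref{lem:orbit}(3) yield
\begin{equation}\label{eq:prod}
\Pi B_j\equiv\Pi B_j'\pmod{p^{k+1}}\qquad\text{for all }j.
\end{equation}

Suppose $A_j$ is nonempty. By Lemma \ref{lem:orbit}(4), and \eqref{eq:prod} for $j$ and $j+1$, Lemma \ref{lem:lift} applies to $B=B_j$, $C=\delta+B_{j+1}$ and their primed versions. It gives $B_{j+1}\equiv B_{j+1}'\bmod p^{k+1}$. If $A_j$ is empty, then $B_{j+1}=B_j-\delta$ and $B_{j+1}'=B_j'-\delta$ by \eqref{eq:rec}, so a congruence at $j$ passes to $j+1$. The indices are cyclic and some $A_j$ is nonempty. Hence $B_j\equiv B_j'\bmod p^{k+1}$ for all $j$.

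Three of the four multisets in \eqref{eq:rec} now agree with their primed versions modulo $p^{k+1}$. Therefore so does the fourth, $A_j$. This proves \eqref{eq:claim} for $k+1$.

Taking $k$ large in \eqref{eq:claim} gives $A_j=A_j'$ for all $j$, so $X_0=X_0'$ by \eqref{eq:XY}. Thus $x'\equiv p^ix\bmod\BZ$ for some $i$, that is, $\chi'=\chi^{p^i}$.
\end{proof}

\subsection{Case $n\le5$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi$ and $\pi'$ correspond to the regular characters $\chi$ and $\chi'$. By \eqref{eq:nien}, the pair $\chi^{-1},\chi'^{-1}$ satisfies \eqref{eq:hyp}. Since $\fr z+\fr{-z}\le1$ for every real $z$, we have
\[
d(\chi)+d(\chi^{-1})\le n\le5.
\]
So one of these two integers is at most $2$. By Theorem \ref{thm:gauss}, $\chi$ and $\chi'$ are equivalent, and hence $\pi\cong\pi'$.
\end{proof}

\subsection{An example and an $n\times1$ counterexample}

The first example shows the induction separating two characters.

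\begin{exmp}
Let $p=3$, $n=4$, $x=\frac7{80}$ and $x'=\frac{11}{80}$. Omitting the common denominator $80$, we find
\[
\begin{array}{llll}
A_0=\{7,21,29\},&A_1=\{23\},&B_0=\{7,29\},&B_1=\{23,47\},\\[2pt]
A_0'=\{11,19,33\},&A_1'=\{17\},&B_0'=\{11,19\},&B_1'=\{17,59\}.
\end{array}
\]
These satisfy \eqref{eq:claim} for $k=1$. But $7\cdot29\not\equiv11\cdot19\bmod9$, so \eqref{eq:prod} fails, and the Gauss sums differ.

The multisets of digits do not separate this pair. In base $3$, the exponents $7$ and $11$ are $0021$ and $0102$, and those of the quadratic twists, $47$ and $51$, are $1202$ and $1220$. The zeros are cyclically adjacent in $0021$ but not in $0102$. So Lemma 4.13 of \cite{NZ18}, which infers such adjacency from the multisets of digits, needs an additional hypothesis as stated in the arXiv version. We have not compared the journal version.
\end{exmp}

The second example, due to Nien and Zhang (\cite[Section 4.5]{NZ18}), shows that Theorem \ref{thm:gauss} fails for winding number $3$.

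\begin{exmp}\label{ex:six}
Let $p=3$ and $n=6$. The twelve characters of order $28$ are regular, form two equivalence classes, and are permuted by the quadratic twist. All have Gauss sum $-27$, by \cite[Theorem 11.6.1]{BEW98}. Hence any two of them satisfy \eqref{eq:hyp}. For such a character $d(\chi)+d(\chi^{-1})=6$, and $\chi^{-1}=\chi^{27}$ is equivalent to $\chi$. So $d(\chi)=d(\chi^{-1})=3$.
\end{exmp}

\end{document}
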